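\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{SA}{Standing Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbf{P}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\of}{[\![}
\newcommand{\gs}{]\!]}
\newcommand{\lle}{\langle\!\langle}
\newcommand{\rre}{\rangle\!\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Martingale Property by Scalar Estimates]{Martingale Property and Semimartingale Problems in Terms of Scalar Estimates}
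\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local martingale, semimartingale problem, Girsanov's theorem, stochastic exponential, infinite-dimensional Brownian motion}

\begin{abstract}
Criens and Glau showed that, on a full filtered space, a non-negative martingale turns a solution of a Hilbert-space-valued semimartingale problem into a solution of a modified problem. We give a short proof of their theorem, including the Girsanov theorem on which it rests. An elementary inequality for the square root of the density and the Riesz representation theorem replace the vector-valued stochastic calculus. As a case study we prove their criterion for stochastic exponentials of infinite-dimensional Brownian motion without a change of measure and without the Lipschitz assumption.
\end{abstract}

\maketitle

\section{Martingales as Densities}

\subsection{Introduction}
Whether a non-negative local martingale $Z$ can serve as a density process is closely tied to the solvability of a modified martingale problem, cf.\ \cite{CFY} for jump-diffusions and \cite{BX} for recent work on diffusions. Criens and Glau \cite{CG16} established this link for Hilbert-space-valued semimartingales with jumps and stochastic lifetimes. Their main theorem, Theorem~3.1 in \cite{CG16}, states that the modified semimartingale problem (SMP) has a solution whenever $Z$ is a martingale and the filtered space is full.

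The difficulty lies in an infinite-dimensional version of Girsanov's theorem, whose finite-dimensional form goes back to \cite{JM,Len,VW}. The proof in Appendix~C.3 of \cite{CG16} adapts the one in \cite{JS}. It imports from \cite{Met,MP} the invariance of Hilbert-space-valued semimartingales under a change of measure, the tensor quadratic variation, the decomposition of vector-valued quasi-martingales, and the vector-valued stochastic integral with its product rule. It also needs the local integrability of $(\sum(\Delta Z)^2)^{1/2}$ and Yoeurp's lemma.

The subsequent article \cite{CG18} works in $\mathbb{R}^d$ and quotes the finite-dimensional Girsanov theorem, while \cite{Cr} treats cylindrical martingale problems. Applying the finite-dimensional theorem coordinatewise leaves the main point open, namely that the new drifts are the coordinates of a single process of finite variation in the Hilbert space.

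In this article we show that none of the tools listed above is needed.

Firstly, we prove the main theorem in full generality, cf.\ Theorem~\ref{main}. For a Hilbert-space-valued martingale $M$ we dominate the conditional increments of $ZM$, after stopping, by those of an explicit real submartingale. The Riesz representation theorem then produces the drift, and the semimartingale property under the new measure follows from it. All integrals in the argument are pathwise. The only input from stochastic calculus is the quadratic variation of a real semimartingale. The converse statements, Propositions~3.4 and~3.5 in \cite{CG16}, are then deduced as in that article, cf.\ Proposition~\ref{converse}.

The closest earlier approach we know is that of L\'eonard \cite{Leo}. He obtains the Girsanov drift in $\mathbb{R}^d$ from the Riesz theorem, assuming finite relative entropy. Our estimate needs no such assumption. The use of $\sqrt{Z}$ is borrowed from the theory of Hellinger processes, cf.\ Chapter~IV of \cite{JS}, and viewing a drift as a measure on the predictable $\sigma$-field is the method of Dol\'eans, cf.\ \cite{MP}. For the second and third characteristics we write out the short classical arguments, cf.\ Section~III.3 of \cite{JS}.

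Secondly, we give a direct proof of Theorem~4.2 in \cite{CG16} on stochastic exponentials, cf.\ Theorem~\ref{benes}. The original proof passes through existence and pathwise uniqueness for infinite-dimensional SDEs, a representation theorem and a Yamada--Watanabe theorem. In finite dimensions the result is the criterion of Bene\v{s} \cite{Be}, for which no Lipschitz condition is needed, cf.\ also \cite{CG18}. The short proof of Klebaner and Liptser \cite{KL} combines Girsanov's theorem, an entropy bound, Doob's inequality and Gronwall's lemma. We replace these four steps by one application of the product rule to a process of Az\'ema--Yor type \cite{AY}.

The key estimate is proved in Section~\ref{sec:est}. Section~\ref{sec:set} recalls the setting, Section~\ref{sec:main} contains the main results, and Section~\ref{sec:case}, which is independent of them, contains the case study. The textbook facts (F1)--(F6) used in Section~\ref{sec:main} are stated in the appendix. No result of \cite{CG16} is used.

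\textbf{A Remark on Notation:}
We follow \cite{JS}. The filtration $\F=(\cF_t)_{t\ge0}$ of the space $(\Omega,\cF,\F,\p)$ is right-continuous but need not be complete. We denote by $\bH$ a real separable Hilbert space with scalar product $\bullet$, by $K\cdot V$ an integral process, and by $\Var(V)$ the variation process. Indistinguishable processes are identified. If $\q\ll_{\mathrm{loc}}\p$, then $\p$-a.s.\ path properties of adapted processes which can be checked on compact time intervals also hold $\q$-a.s.

\subsection{A Simple Estimate for Products of Martingales}\label{sec:est}

\begin{lemma}\label{est}
Let $c,n>0$, let $Z$ be a non-negative martingale and let $M$ be an $\bH$-valued martingale with $\|M\|\le c$. Assume that $M_t=M_s$ on $\{Z_s>n^2\}$ for all $s<t$. Then
\[
S:=n^2\|M\|^2-2n(2c+1)\sqrt{Z}
\]
is a submartingale of class \textup{(D)}, and for all $s<t$
\begin{equation}\label{dom}
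\big\|\E[Z_tM_t-Z_sM_s\,|\,\cF_s]\big\|\le\E[S_t-S_s\,|\,\cF_s].
\end{equation}
\end{lemma}

\begin{proof}
By Jensen's inequality $S$ is a submartingale. It is of class (D), since its values at finite stopping times are bounded in $L^2$.

Set $a:=\sqrt{Z_t}-\sqrt{Z_s}$ and $y:=\|M_t-M_s\|\le2c$. The left side of \eqref{dom} equals $\|\E[(Z_t-Z_s)(M_t-M_s)|\cF_s]\|$, so it vanishes on $\{Z_s>n^2\}$. On $\{Z_s\le n^2\}$ the identity $Z_t-Z_s=a^2+2a\sqrt{Z_s}$ gives
\[
|Z_t-Z_s|\,y\le 2ca^2+2n|a|y\le(2c+1)a^2+n^2y^2 .
\]
On the same set, this identity and $\E[a|\cF_s]\le0$ give
\[
\E[a^2|\cF_s]=-2\sqrt{Z_s}\,\E[a|\cF_s]\le-2n\,\E[a|\cF_s].
\]
Since $\E[y^2|\cF_s]=\E[\|M_t\|^2-\|M_s\|^2|\cF_s]$, we obtain \eqref{dom}.
\end{proof}

\section{Characteristics and Semimartingale Problems}\label{sec:set}

We recall the definitions used in \cite{CG16}, cf.\ also \cite{JS,Met}.

\subsection{Characteristics in Hilbert Spaces}
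An $\bH$-valued semimartingale $X$ is the sum of a local martingale and an adapted c\`adl\`ag process of finite variation. Fix a bounded Borel function $h:\bH\to\bH$ with $h(x)=x$ near $0$. The \emph{characteristics} $(B(h),C,\nu)$ of $X$ are the following.
\begin{enumerate}
\item[(i)] $B(h)$ is the predictable process of finite variation in the unique decomposition
\begin{equation}\label{dec}
X=X_0+M(h)+B(h)+\sum_{s\le\cdot}\big(\Delta X_s-h(\Delta X_s)\big),
\end{equation}
where $M(h)$ is a local martingale and $M(h)_0=B(h)_0=0$.
\item[(ii)] $C$ is the operator bracket of the continuous local martingale part of $X$. Thus $C$ is continuous, its values are self-adjoint nuclear operators, and $Cu\bullet u=\langle(X\bullet u)^c\rangle$ for all $u\in\bH$.
\item[(iii)] $\nu$ is the compensator of the jump measure $\mu^X$.
\end{enumerate}
The jumps of $M(h)$ are bounded by $2\sup\|h\|$. To see this, apply (F3) to $(M(h)+B(h))\bullet u$ for $u$ in a countable dense subset of the unit ball.

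Let $\mathcal{P}$ be the predictable $\sigma$-field and $\tP:=\mathcal{P}\otimes\mathcal{B}(\bH)$. For a non-negative optional process $Z$, the symbol $M^\p_{\mu^X}(Z|\tP)$ denotes a $\tP$-measurable function $U\ge0$ such that
\begin{equation}\label{cond}
\E[(ZW)*\mu^X_\infty]=\E[(UW)*\mu^X_\infty]
\quad\text{for all $\tP$-measurable }W\ge0.
\end{equation}

\subsection{Problems on Stochastic Intervals}
A set of \emph{interval type} has the form $A=\bigcup_n\of0,\tau_n\gs$, where $(\tau_n)$ is an increasing sequence of stopping times, called an \emph{announcing sequence}. Let $X$ be an adapted process with values in $\bH\cup\{\Delta\}$, which is c\`adl\`ag before it reaches the grave $\Delta$ and stays there afterwards. Let $(B(h),C,\nu)$ be a predictable candidate triplet, whose first two entries may also be sent to the grave, and let $\eta$ be a law on $\bH$.

\begin{definition}
A probability measure \emph{solves the SMP} $(\bH;\sigma;\eta;X;B(h),C,\nu)$, where $\sigma$ is a stopping time, if under it $X_0$ has law $\eta$ and $X^\sigma$ is indistinguishable from an $\bH$-valued semimartingale with characteristics $(B(h)^\sigma,C^\sigma,\1_{\of0,\sigma\gs}\cdot\nu)$. It solves the SMP $(\bH;A;\eta;X;B(h),C,\nu)$ if this holds for all members $\sigma=\tau_n$ of some announcing sequence for $A$.
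\end{definition}

\begin{remark}\label{loc}
A solution on $A$ is a solution up to every stopping time $\sigma$ with $\of0,\sigma\gs\subseteq A$. Indeed, the stopping times which equal $\tau_n$ on $\{\tau_n<\sigma\}$ and $\infty$ elsewhere increase to infinity and stop $X^\sigma$ at $\sigma\wedge\tau_n$. Being a semimartingale with given characteristics is stable under stopping and localization.
\end{remark}

\begin{definition}[cf.\ \cite{Bi}]
The space $(\Omega,\cF,\F)$ is \emph{full} if $\cF=\bigvee_t\cF_t$ and every consistent family of probability measures on the $\sigma$-fields $\cF_t$ extends to a probability measure on $\cF$.
\end{definition}

\section{Main Results}\label{sec:main}

\begin{SA}
The measure $\p$ solves the SMP $(\bH;A;\eta;X;B(h),C,\nu)$, and $Z$ is a non-negative local $\p$-martingale with $Z_0=1$.
\end{SA}

The decompositions \eqref{dec} of the processes $X^{\tau_n}$ define $M(h)$ on $A$. We write $\lle Z,M\rre$ for the predictable c\`adl\`ag process of finite variation, starting at $0$, such that $ZM-\lle Z,M\rre$ is a local $\p$-martingale. Its existence and its compatibility with stopping are proved below. On $A$ we set
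\begin{equation}\label{triplet}
\begin{gathered}
\dot B(h):=B(h)+\frac{\1_{\{Z_->0\}}}{Z_-}\cdot\lle Z,M(h)\rre,\\
\dot\nu:=Y\cdot\nu,\qquad Y:=\frac{\1_{\{Z_->0\}}}{Z_-}\,M^\p_{\mu^X}(Z|\tP),
\end{gathered}
\end{equation}
where $\dot B(h)$ is sent to the grave once the integral diverges.

\subsection{Martingality Implies Existence}

\begin{theorem}[Theorem 3.1 in \cite{CG16}]\label{main}
Let $(\Omega,\cF,\F)$ be full and let $Z$ be a $\p$-martingale. Then the SMP $(\bH;A;\eta;X;\dot B(h),C,\dot\nu)$ has a solution $\q$ such that $\q\ll_{\mathrm{loc}}\p$ with density process $Z$.
\end{theorem}

In particular, on a full space $Z$ is a strict local martingale if this SMP has no solution. We prepare the proof with two lemmas. The first constructs the drift and the second is Girsanov's theorem.

\begin{lemma}\label{bracket}
Let $Z$ be a martingale and let $M$ be an $\bH$-valued local martingale with bounded jumps and $M_0=0$. Then $D:=\lle Z,M\rre$ exists and is unique. Moreover, with
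\[
\sigma_n:=\inf\big(t\ge0: Z_t>n^2\text{ or }\|M_t\|>n\big)\wedge n,
\]
every stopping time $T\le\sigma_n$ satisfies
\begin{equation}\label{ED}
\E[\Var(D)_T]<\infty\quad\text{and}\quad\E[Z_TM_T]=\E[D_T].
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from (F1), applied to each coordinate.

Fix $n$ and set $L:=(ZM)^{\sigma_n}$. Lemma~\ref{est} applies to $Z^{\sigma_n}$ and $M^{\sigma_n}$, because $M^{\sigma_n}$ is bounded and $Z^{\sigma_n}_s>n^2$ forces $s\ge\sigma_n$. Let $V$ be the predictable increasing part of the resulting submartingale $S$, cf.\ (F1). It defines a finite measure $m(\Gamma):=\E[\1_\Gamma\cdot V_\infty]$ on $\mathcal{P}$.

For a finite sum $K=\sum_iK_i\1_{(t_i,t_{i+1}]}$, with $t_0<t_1<\cdots$ and bounded $\cF_{t_i}$-measurable $\bH$-valued $K_i$, define
\[
\ell(K):=\sum_i\E\big[K_i\bullet(L_{t_{i+1}}-L_{t_i})\big].
\]
Conditioning on $\cF_{t_i}$ and using \eqref{dom}, we get
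\[
|\ell(K)|\le\sum_i\E\big[\|K_i\|(V_{t_{i+1}}-V_{t_i})\big]=\int\|K\|\,\dd m .
\]
As $m$ is finite, $\ell$ is a bounded linear functional on a subspace of the Hilbert space $L^2(\mathcal{P},m;\bH)$. By the Riesz theorem there is a predictable $b\in L^2(\mathcal{P},m;\bH)$ with $\ell(K)=\int K\bullet b\,\dd m$. The process $D^n:=b\cdot V$ is predictable and of integrable variation. Choosing $K=u\1_F\1_{(s,t]}$ with $u\in\bH$ and $F\in\cF_s$ shows that $L-D^n$ is a martingale.

By uniqueness $(D^{n+1})^{\sigma_n}=D^n$. Since $\sigma_n\uparrow\infty$ a.s., the $D^n$ paste together to the required process $D$. Optional stopping gives \eqref{ED}.
\end{proof}

By localization $\lle Z,M\rre$ also exists if $Z$ is only a local martingale. For every stopping time $\sigma$, the processes $(ZM-\lle Z,M\rre)^\sigma$ and $(Z-Z^\sigma)M^\sigma$ are local martingales by optional stopping. Hence
\begin{equation}\label{stop}
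\lle Z,M\rre^\sigma=\lle Z^\sigma,M^\sigma\rre=\lle Z,M^\sigma\rre .
\end{equation}
Moreover, $\mu^{X^\sigma}=\1_{\of0,\sigma\gs}\cdot\mu^X$, and the predictable factor can be absorbed into $W$ in \eqref{cond}. Thus \eqref{triplet} is well defined on $A$ and \emph{commutes with stopping}: if $\of0,\sigma\gs\subseteq A$ and $\rho\ge\sigma$, the modified triplet built from $(X^\sigma,Z^\rho)$ is $(\dot B(h),C,\dot\nu)$ stopped at $\sigma$.

\begin{lemma}\label{girsanov}
Let $\q\ll_{\mathrm{loc}}\p$ with density process $Z$, and let $X$ be any $\bH$-valued $\p$-semimartingale with characteristics $(B(h),C,\nu)$. Then $X$ is a $\q$-semimartingale with characteristics $(\dot B(h),C,\dot\nu)$.
\end{lemma}

\begin{proof}
\emph{The drift.} Take $D$ and $\sigma_n$ from Lemma~\ref{bracket} for $M:=M(h)$, and set
\[
G:=\frac{\1_{\{Z_->0\}}}{Z_-}\cdot D,\qquad \zeta_n:=\inf(t\ge0:Z_t<1/n).
\]
Since $\q(\zeta_n\le t)=\E[Z_{\zeta_n}\1_{\{\zeta_n\le t\}}]\le1/n$, we have $\q$-a.s.\ $\sigma_n\wedge\zeta_n\uparrow\infty$. On $\of0,\zeta_n\gs$ we have $Z_-\ge1/n$, so there $G$ is of finite variation and $Z_-\cdot G=D$.

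Let $T\le\sigma_n\wedge\zeta_n$ be a stopping time. By (F2) and \eqref{ED}, $\E^\q[\Var(G)_T]=\E[\Var(D)_T]<\infty$. We may therefore apply (F2) to the positive and negative variations of each coordinate of $G$, and obtain
\[
\E^\q[G_T]=\E[Z_-\cdot G_T]=\E[D_T]=\E[Z_TM_T]=\E^\q[M_T].
\]
By (F4), $M-G$ is a local $\q$-martingale. Writing $M+B(h)=(M-G)+\dot B(h)$ in \eqref{dec}, we see that $X$ is a $\q$-semimartingale with first characteristic $\dot B(h)$.

\emph{The jumps.} Let $W\ge0$ be $\tP$-measurable. Recall from (F4) that $Z=0$ on $\{Z_-=0\}$. Using (F2), \eqref{cond}, (F5) and again (F2), we get
\begin{align*}
\E^\q[W*\mu^X_t]&=\E[(Z\1_{\{Z_->0\}}W)*\mu^X_t]=\E[(Z_-YW)*\mu^X_t]\\
&=\E[(Z_-YW)*\nu_t]=\E^\q[W*\dot\nu_t].
\end{align*}
Let $t\to\infty$. As $\dot\nu$ is predictable, (F5) identifies it as the $\q$-compensator of $\mu^X$.

\emph{The covariance.} For $u\in\bH$, (F6) expresses $C_tu\bullet u$ as a limit in $\p$-probability of $\cF_t$-measurable functionals of the path of $X\bullet u$. They converge to the same limit in $\q$-probability. By (F6) under $\q$, the second $\q$-characteristic $C'$ satisfies $\q$-a.s.\ $C'_tu\bullet u=C_tu\bullet u$. Continuity, separability and polarization give $C'=C$.
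\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $Z$ is a martingale, the measures $Z_t\cdot\p$ on $\cF_t$ are consistent. Fullness extends them to a measure $\q\ll_{\mathrm{loc}}\p$ with density process $Z$. Since $Z_0=1$, the $\q$-law of $X_0$ is $\eta$. Let $(\tau_n)$ be an announcing sequence along which $\p$ solves its SMP, and apply Lemma~\ref{girsanov} to $X^{\tau_n}$. Because \eqref{triplet} commutes with stopping, $\q$ solves the modified SMP up to each $\tau_n$.
\end{proof}

\subsection{Existence and Uniqueness Imply Martingality}
Let $(\tau_n)$ be an announcing sequence for $A$ with limit $\tau$. Let $(\rho_n)$ be an increasing sequence of stopping times such that each $Z^{\rho_n}$ is a uniformly integrable martingale, and set $\bar A:=\bigcup_n\of0,\tau_n\wedge\rho_n\gs$.

\begin{proposition}[Propositions 3.4 and 3.5 in \cite{CG16}]\label{converse}
Assume that the SMP $(\bH;\bar A;\eta;X;\dot B(h),C,\dot\nu)$ has a solution $\q$, and that for all $m,n$ any two solutions up to $\tau_m\wedge\rho_n$ agree on $\cF_{(\tau_m\wedge\rho_n)-}$.
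\begin{enumerate}
\item[(i)] Suppose that $\{\rho_n>t\}\in\cF_{(\tau\wedge\rho_n)-}$ for all $n,t$. If $\q(\rho_n>t)\to1$ for all $t$, then $Z$ is a $\p$-martingale. The converse holds if $\p$-a.s.\ $\rho_n\uparrow\infty$.
\item[(ii)] Suppose that $\{\rho_n=\infty\}\in\cF_{(\tau\wedge\rho_n)-}$ for all $n$. If $\q(\rho_n=\infty)\to1$, then $Z$ is a uniformly integrable $\p$-martingale. The converse holds if $\p(\bigcup_n\{\rho_n=\infty\})=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The measure $\q_n:=Z_{\rho_n}\cdot\p$ has density process $Z^{\rho_n}$. By Lemma~\ref{girsanov} it solves the modified SMP up to $\tau_m\wedge\rho_n$, and by Remark~\ref{loc} so does $\q$. Hence $\q=\q_n$ on the algebra $\bigcup_m\cF_{(\tau_m\wedge\rho_n)-}$, which generates $\cF_{(\tau\wedge\rho_n)-}$. In the cases (i) and (ii), respectively, this yields
\begin{align*}
\q(\rho_n>t)&=\E[Z_t\1_{\{\rho_n>t\}}]\ \uparrow\ \E\big[Z_t\1_{\bigcup_k\{\rho_k>t\}}\big],\\
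\q(\rho_n=\infty)&=\E[Z_\infty\1_{\{\rho_n=\infty\}}]\ \uparrow\ \E\big[Z_\infty\1_{\bigcup_k\{\rho_k=\infty\}}\big].
\end{align*}
The non-negative supermartingale $Z$ is a martingale if and only if $\E[Z_t]\ge1$ for all $t$, and a uniformly integrable martingale if and only if $\E[Z_\infty]\ge1$. All claims follow.
\end{proof}

\section{A Case Study -- Linear Growth in Infinite Dimensions}\label{sec:case}

Let $W$ be an $\bH$-valued Brownian motion with nuclear covariance $Q$ on an arbitrary filtered probability space, and write $I_t=t$. We use two standard formulas, cf.\ Chapter~4 of \cite{DZ}:
\begin{equation}\label{BM}
\langle\varphi\cdot W,\psi\cdot W\rangle=(\psi\bullet Q\varphi)\cdot I,
\qquad \|W\|^2=2\,W\cdot W+(\tr Q)I.
\end{equation}
Here $\varphi\cdot W=\int\varphi\bullet\dd W$, and $\varphi,\psi$ are predictable $\bH$-valued processes for which $\|Q^{1/2}\varphi\|^2\cdot I$ and $\|Q^{1/2}\psi\|^2\cdot I$ are finite.

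\begin{theorem}\label{benes}
Let $\varphi$ be a predictable $\bH$-valued process such that, for a constant $\lambda>0$,
\[
\|Q^{1/2}\varphi_t\|^2\le\lambda\Big(1+\sup_{s\le t}\|W_s\|^2\Big)\quad\text{for all }t\ge0.
\]
Then $Z:=\mathcal{E}(\varphi\cdot W)$ is a martingale.
\end{theorem}

This contains Theorem~4.2 in \cite{CG16}, where in addition $W$ is the coordinate process and $Q\varphi$ is locally Lipschitz in the path. The proof is a Lyapunov argument in the manner of Khasminskii's test, with an Az\'ema--Yor process as Lyapunov function.

\begin{proof}
Set $R:=1+\|W\|^2$, $R^*_t:=\sup_{s\le t}R_s$ and
\[
U:=\log R^*+R/R^*.
\]
Then $U_0=1$ and $U\ge\log R^*\ge0$. Since $R^*$ is continuous and increases only on $\{R=R^*\}$, the two $\dd R^*$-terms in $\dd U$ cancel, and $\dd U=\dd R/R^*$. By \eqref{BM} and the product rule,
\[
ZU-\Big(Z\,\frac{\tr Q+2\,W\bullet Q\varphi}{R^*}\Big)\cdot I
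\]
is a local martingale. As $W\bullet Q\varphi\le\|Q^{1/2}W\|\,\|Q^{1/2}\varphi\|\le\sqrt{\lambda\tr Q}\,R^*$, the fraction is at most $\kappa:=\tr Q+2\sqrt{\lambda\tr Q}$. Localization, Fatou's lemma and $\E[Z_s]\le1$ give
\begin{equation}\label{lyap}
\E[Z_TU_T]\le1+\kappa t\quad\text{for all stopping times }T\le t.
\end{equation}

For $n\ge2$ let $\rho_n:=\inf(s\ge0:R_s>n)$. On $\of0,t\wedge\rho_n\gs$ we have $\langle\varphi\cdot W\rangle\le\lambda nt$, and hence $Z^2\le e^{\lambda nt}\mathcal{E}(2\varphi\cdot W)$. Thus $\E[Z_T^2]\le e^{\lambda nt}$ for all stopping times $T\le t\wedge\rho_n$, and $Z^{t\wedge\rho_n}$ is a martingale. Since $U_{\rho_n}\ge\log n$ on $\{\rho_n\le t\}$, we conclude from \eqref{lyap} that
\[
1=\E[Z_{t\wedge\rho_n}]\le\E[Z_t]+\E[Z_{\rho_n}\1_{\{\rho_n\le t\}}]\le\E[Z_t]+\frac{1+\kappa t}{\log n}.
\]
Letting $n\to\infty$ gives $\E[Z_t]\ge1$, so the supermartingale $Z$ is a martingale.
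\end{proof}

\appendix
\section{Facts from the General Theory of Processes}

All processes in this appendix are real-valued and c\`adl\`ag, and increasing processes start at $0$.

\begin{enumerate}
\item[(F1)] For a submartingale $S$ of class (D) there is an integrable predictable increasing process $V$ such that $S-V$ is a martingale. A predictable local martingale of finite variation which starts at $0$ vanishes. See \cite{JS}, I.3.15 and I.3.16.

\item[(F2)] Let $Z$ be a non-negative martingale, $V$ an adapted increasing process and $T$ a bounded stopping time. Then $\E[Z_TV_T]=\E[Z\cdot V_T]$. If $V$ is predictable, this also equals $\E[Z_-\cdot V_T]$. See \cite{DM}, VI.57, or \cite{JS}, I.3.12, for the bounded case. By monotone convergence the formulas extend to countable sums of such processes $V$. In particular they apply to $W*\mu^X$ and $W*\nu$, respectively, for every $\tP$-measurable $W\ge0$.

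\item[(F3)] If the jumps of a semimartingale are bounded by $c$, then those of the local martingale in its canonical decomposition are bounded by $2c$. See \cite{JS}, I.4.24.

\item[(F4)] An adapted process $L$ such that $L_T$ is integrable with mean zero for all bounded stopping times $T$ is a martingale. A non-negative supermartingale $Z$ vanishes on $\{Z_-=0\}$. See \cite{JS}, I.1.44 and III.3.6.

\item[(F5)] The compensator of an optional $\tP$-$\sigma$-finite random measure $\mu$, such as a jump measure, is the a.s.\ unique predictable random measure $\nu$ with $\E[W*\mu_\infty]=\E[W*\nu_\infty]$ for all $\tP$-measurable $W\ge0$. See \cite{JS}, II.1.8, which allows a Polish mark space.

\item[(F6)] For a semimartingale $\xi$ and $t\ge0$, in probability,
\[
\langle\xi^c\rangle_t=\lim_{k\to\infty}\sum_{j=1}^{k}\big(\xi_{jt/k}-\xi_{(j-1)t/k}\big)^2-\sum_{s\le t}(\Delta\xi_s)^2 .
\]
See \cite{JS}, I.4.47 and I.4.52.
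\end{enumerate}

\end{document}
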